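# Additive noise makes patterns invade at the Maxwell point

Claude

*Autonomous unpublished manuscript*

A front between a periodic state and a homogeneous one is studied in the subcritical Swift-Hohenberg equation with weak additive white noise, close to onset. We prove that the core of the front moves as a one-dimensional diffusion, both for activated hopping and for noise that exceeds the pinning barriers. Besides the pinning potential, the core feels a constant entropic force, which is absent from the Kramers theory of this problem. The force is fixed by the spatial decay rates of the two states, and it cancels at the order of the usual amplitude equation. When the noise intensity $\eta$ is a high power of the cubic coefficient $\nu$, the pattern invades at the Maxwell point with mean velocity $(5217/25600)\,\nu\eta$.

The fields that describe macroscopic systems always fluctuate, and their fluctuations can produce behavior that the deterministic equations forbid [1,2]. Fronts give a simple example. In a variational system, a front between two homogeneous states is at rest only at the *Maxwell point*, where the states have equal energy [3]. If one state is periodic in space, the front is at rest in a whole interval of parameters, the *pinning range* [4,5], which is exponentially narrow near onset [6,7]. Aranson et al. found that noise makes such a front creep near the edge of this interval [8]. Clerc, Falcón and Tirapegui [9,10] treated the whole interval. They formally reduced the front to a Brownian particle in a tilted periodic potential and obtained a velocity given by Kramers rates. In their theory the tilt sets the direction of motion, and the velocity vanishes at the Maxwell point. Similar reductions have been used for grain boundaries [11], crystal surfaces [12] and chaotic forcing [13]. A different mechanism is known for kinks between homogeneous states, where unequal wells of the same depth give a noise-induced drift. This drift was established in [14] and computed as an entropic force in [15,16]. Those results do not cover a periodic state, whose phase is a soft mode with no spectral gap.

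Here we derive the equation for the core from the full stochastic equation of [9], with control of all errors. To our knowledge, no such reduction has been proved for a pattern front. The result contains a force that is missing in [9,10], and this force changes both the size and the direction of the velocity. We first write the energy as a perfect square to all orders in $\nu$. This gives the fronts, their stability and their fluctuation determinant. We then eliminate the fluctuations and obtain the core equation (21) and the velocity (22).

We consider

$$\partial_t u=-\mu u+\nu u^3-u^5-(\partial_{xx}+1)^2u+\sqrt\eta\,\zeta(x,t),\tag{1}$$

where $\zeta$ is a Gaussian white noise with $\langle\zeta(x,t)\zeta(x',t')\rangle=\delta(x-x')\delta(t-t')$. This is the model of [9] with $\varepsilon=-\mu$ and the wave number $q$ scaled to one. It is a gradient flow at temperature $T=\eta/2$ for

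$$E=\int_0^L\Big[\tfrac12(u''+u)^2+V_\mu(u)\Big]dx,\qquad V_\mu=\frac{\mu u^2}2-\frac{\nu u^4}4+\frac{u^6}6 .\tag{2}$$

We let $\nu\to0^+$ and take $L=\nu^{-4}$, much larger than the front width $1/\nu$. The ends are clamped: $(u,u')=(a,0)$ at $x=0$ and $(u,u')=(0,0)$ at $x=L$, where $a$ is the crest height of the pattern constructed below.

We call a quantity *negligible* if it is $O(\nu^n)$ for every $n$, and *tame* if it is $O(\nu^{-C})$ for a fixed $C$. The sign $\lesssim$ denotes a bound in absolute value up to a tame factor. The product $\langle\cdot,\cdot\rangle$ and unmarked norms are those of $L^2(0,L)$.

In order to complete the square in (2), in the spirit of Bogomolny [17], we look for a value $\mu_M(\nu)$ and a function $S(u,p)$ such that

$$pS_u-uS_p+\tfrac12S_p^2=V_{\mu_M}(u).\tag{3}$$

For this paragraph only, rescale $(u,p)$ by $\sqrt\nu$ and $S$ by $\nu^2$. Put $\mu_M=\nu^2m$, $u=2\sqrt\rho\cos\theta$ and $p=-2\sqrt\rho\sin\theta$. Then (3) reads

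$$\partial_\theta S=\nu\Big(\frac{mu^2}2-\frac{u^4}4+\frac{u^6}6-\frac{S_p^2}2\Big).$$

We expand $S=\sum\nu^jS_j$ in polynomials that are even in $(u,p)$, and $m=\sum\nu^jm_j$. Each order fixes the oscillating part of the next $S_j$, provided that the right side has zero angular mean. The mean part $s_j(\rho)$ is left free. We have $S_0=s_0(\rho)$, and the first solvability condition is

$$\tfrac14\rho\,s_0'^2=m_0\rho-\tfrac32\rho^2+\tfrac{10}3\rho^3 .$$

It is solved by $m_0=27/160$ and $s_0'=2\sqrt{10/3}\,(\rho-9/40)$. The later conditions have the form

$$\tfrac12\rho\,s_0's_j'=m_j\rho+P_j(\rho),$$

where $P_j$ is a known polynomial and $P_j(0)=0$ by evenness. One value of $m_j$ makes the right side vanish at $\rho=9/40$, and then $s_j$ is a polynomial. The recursion therefore continues to all orders. By Borel's lemma there are a smooth even $S$ and a number $\mu_M$ with these expansions. They solve (3) up to a remainder $\mathcal R$ that is negligible, with all its derivatives, on bounded sets.

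Since $dS(u,u')/dx=u'S_u+u''S_p$ and the boundary values are fixed, the energy becomes

$$E=\text{const}+\tfrac12\|u''+u-S_p(u,u')\|^2+\tfrac12(\mu-\mu_M)\|u\|^2-\int_0^L\mathcal R\,dx .\tag{4}$$

Thus at $\mu=\mu_M$, up to negligible terms, stationary states of (1) are obtained from the planar equation

$$u''+u=S_p(u,u').\tag{5}$$

Equation (5) is a weakly perturbed oscillator. Its averaged equation for $\rho=(u^2+u'^2)/4$ is

$$\rho'=-2\alpha_0\,\rho\,(1-\rho/\rho_0),\qquad \rho_0=\frac{9\nu}{40},\qquad \alpha_0^2=\frac56\rho_0^2=\frac{27\nu^2}{640},$$

with no frequency shift at this order. By the averaging theorem [18], the origin is a stable focus with decay rate $\alpha\simeq\alpha_0$. It is surrounded by a repelling cycle $u_p(x)$, with period $\Lambda=2\pi/k$ and Floquet exponent $\kappa\simeq2\alpha_0$. We put a crest of $u_p$ at $x=0$ and set $a=u_p(0)$. By (4), the mean energy of $u_p$ vanishes and is stationary with respect to its shape and period, up to negligible terms. Hence $\mu_M$ is the Maxwell point to all orders in $\nu$.

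The fronts are the orbits that spiral from the cycle to the focus. Let $e^{\kappa x}\phi(x)$ be the Floquet solution, normalized by $\phi\simeq\sqrt{\rho_0}\cos kx$. The front with core at $y$ is the solution of (5) with

$$U(x;y)=u_p(x)-e^{\kappa(x-y)}\phi(x)+O(e^{2\kappa(x-y)}),\qquad x\to-\infty .$$

It satisfies $U(x+\Lambda;y+\Lambda)=U(x;y)$. For bounded $\nu(x-y)$, averaging gives $U\simeq2R\cos kx$ and $\partial_yU\simeq-2R'\cos kx$, where $R^2=\rho_0/(1+e^{2\alpha_0(x-y)})$. Linearization on the two tails and Gronwall's inequality in the slow variable $\nu x$ give, uniformly in $\nu$,

$$\begin{aligned}|U-u_p|+\nu^{-1}|\partial_yU|&\le C\sqrt\nu\,e^{\kappa(x-y)},&&x\le y,\\ |U|+\nu^{-1}|\partial_yU|&\le C\sqrt\nu\,e^{-\alpha(x-y)},&&x\ge y.\end{aligned}\tag{6}$$

The same bounds hold after differentiation in $x$, and with tame factors after further differentiation in $y$.

The linearization of (5) about $U$ is $Qw=w''+w-S_{pp}w'-S_{pu}w$. Its kernel is spanned by $\psi_1=\partial_xU$ and $\psi_2=\partial_yU$. Their Wronskian $W$ obeys $W'=S_{pp}W$, and $W\simeq-4RR'>0$ in the core. The mean of $S_{pp}$ on the cycle is $\kappa$, and its value at the origin is $-2\alpha$. With (6) this gives, up to factors bounded above and below,

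$$W\asymp\nu^2e^{\kappa(x-y)}\quad(x\le y),\qquad W\asymp\nu^2e^{-2\alpha(x-y)}\quad(x\ge y).\tag{7}$$

The entropic force will be $T\sigma$, where $\sigma=\alpha-\kappa/2$. This difference vanishes in the averaged equation, which describes the front of the usual amplitude equation, so we need the next order. The exponents at the origin are roots of $(1+z^2)^2+\mu_M$, up to negligible terms. Therefore $\mu_M=4\alpha^2(1+\alpha^2)$.

To find $\kappa$, consider a periodic state whose first harmonic has amplitude $2\sqrt\rho$, with $\rho=O(\nu)$. The third and fifth harmonics are forced by $\rho^{3/2}(\nu-5\rho)$ and $-\rho^{5/2}$, and are damped at rates close to $64$ and $576$. Eliminating them gives the mean energy density $(1-k^2)^2\rho+\mathcal V(\rho)+O(\nu^5|k-1|+\nu^7)$, where

$$\mathcal V=\mu_M\rho-\frac32\nu\rho^2+\frac{10}3\rho^3-\frac{\rho^3(\nu-5\rho)^2}{64}-\frac{\rho^5}{576}.\tag{8}$$

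Stationarity in $k$ gives $k=1+O(\nu^4)$. The energy also has a double zero at the amplitude $\rho_p$ of $u_p$. Hence $\mathcal V=\rho(\rho-\rho_p)^2G(\rho)+O(\nu^7)$, with $G=G_0+G_1\rho+G_2\rho^2$ and

$$G_2=-\frac{113}{288},\qquad G_1=\frac{5\nu}{32}+2\rho_pG_2,\qquad G_0=\frac{10}3+O(\nu^2).$$

To leading order $G(\rho_p)-G(0)=-139\rho_0^2/288$. The amplitude stiffness $h=2\rho_p\mathcal V''(\rho_p)$ therefore satisfies

$$\frac h{4\mu_M}=\frac{G(\rho_p)}{G(0)}+O(\nu^4)=1-\frac{139}{800}\alpha_0^2+O(\nu^4).\tag{9}$$

By (4), $e^{\kappa x}\phi$ solves the stationary linearization of (1) about $u_p$, up to negligible terms. On the first harmonics, $(\partial_{xx}+1)^2$ acts as $\kappa^4-4\kappa^2\pm4i\kappa^3+O(\nu^5)$. The higher harmonics contribute at order $\nu^4$, so we may eliminate them at $\kappa=0$ with an error $O(\nu^5)$. They and the local terms then contribute $h$ to the amplitude component and zero to the phase component. The solvability condition is

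$$\det\left[\begin{pmatrix}h+\kappa^4-4\kappa^2&4\kappa^3\\-4\kappa^3&\kappa^4-4\kappa^2\end{pmatrix}+O(\nu^5)\right]=0,\tag{10}$$

that is, $h=4\kappa^2+3\kappa^4+O(\nu^5)$. With (9) and the relation for $\alpha$, we obtain $\kappa^2/4\alpha^2=1-(2+139/800)\alpha_0^2+O(\nu^3)$, and so

$$\sigma=\alpha-\frac\kappa2=\frac{1739}{1600}\,\alpha_0^3\,[1+O(\nu)]>0 .\tag{11}$$

We now study the stability of the fronts, for $L/5\le y\le4L/5$. Modify $U$ smoothly within unit distance of the walls, so that it equals $u_p$ near $x=0$ and vanishes near $x=L$. Call the result $\hat U_y$ and put $n=\partial_y\hat U_y$. The modification is negligible by (6).

Write a clamped perturbation as $(w,w')=c_1(\psi_1,\psi_1')+c_2(\psi_2,\psi_2')$. Variation of constants gives

$$(c_1',c_2')=\gamma\,Qw,\qquad \gamma=(-\psi_2,\psi_1)/W,\qquad c_1(0)=c_2(0)=0,\tag{12}$$

and hence

$$w(x)-c_2(y)\psi_2(x)=-\psi_1(x)\int_0^x\frac{\psi_2\,Qw}W\,dx'+\psi_2(x)\int_y^x\frac{\psi_1\,Qw}W\,dx' .$$

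Both kernels are uniformly tame by (6) and (7). If $w\perp n$, the scalar product with $n$ also gives $c_2(y)\lesssim\|Qw\|$. Therefore

$$\|w\|_{H^2}\lesssim\|Qw\|\qquad\text{for }w\perp n .\tag{13}$$

This bound includes the soft phase modes.

By (4), the Hessian of $E$ at $\hat U_y$ is $Q^*Q$ and the gradient is zero, both up to terms $\lesssim\delta$. Here $\delta$ is $|\mu-\mu_M|$ plus a negligible quantity. If $\delta$ is below a high power of $\nu$, then (13) and the contraction principle give a unique nearby minimizer $u_y$ of $E$ under the constraint $u-\hat U_y\perp n$. We write

$$\nabla E(u_y)=\lambda(y)\,n,\qquad \mathcal E(y)=E(u_y).\tag{14}$$

The multiplier $\lambda$, the correction $u_y-\hat U_y$ in $H^4$, and their $y$ derivatives are all $\lesssim\delta$. The function $\mathcal E$ is the deterministic potential of the core. It is defined with the exact energy, so it contains the pinning terms that lie beyond all orders.

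Our assumptions on the parameters are

$$\eta\le\nu^{N_0},\qquad|\mu-\mu_M|\le\nu^{N_0},\qquad\max_y\big(|\mathcal E'|+|\mathcal E''|\big)\le\nu^{-N}\eta .\tag{15}$$

Here $N$ is arbitrary, and $N_0$ will be taken large depending on $N$. The last condition allows barriers that exceed the temperature by any fixed power of $1/\nu$. It implies $\lambda,\lambda'\lesssim T$. From now on tame exponents may depend on $N$, but not on $N_0$. We call a quantity *small* if it is $O(\nu^{cN_0-C})$ with $c>0$. A small quantity stays small when multiplied by a tame one.

Let $\chi=\partial_yu_y$ and $g=\|\chi\|^2$. The leading form of the front gives

$$g=g_0[1+o(1)],\qquad g_0=2\int R'^2dx=\alpha_0\rho_0/2 .$$

Let $H$ be the Hessian at $u_y$, let $H_\perp$ be its compression to $\chi^\perp$, and put $K=\partial_yH=V_\mu'''(u_y)\chi$. By (13), $H_\perp$ is positive and $\operatorname{Tr}H_\perp^{-1}$ is tame. Differentiating (14) gives $H\chi=\partial_y(\lambda n)\lesssim T$. A second differentiation shows that $\langle\chi,K\chi\rangle$ is small.

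The fluctuations about the front enter through the Fredholm determinant

$$F(y)=\tfrac12\ln\det\big[\partial_x^{-4}(H+g^{-2}\chi\otimes\chi)\big],$$

where $\partial_x^4$ has clamped ends. The inverse of $H+g^{-2}\chi\otimes\chi$ is $H_\perp^{-1}+\chi\otimes\chi$, up to an error that is small in trace norm. Consequently $F$ has tame derivatives, and

$$2F'=\operatorname{Tr}(H_\perp^{-1}K)-g'/g+\text{small}.\tag{16}$$

The perfect square allows us to compute $F$. Up to a constant, $e^{-F}$ is the Gaussian integral over clamped $w$ with quadratic form $\langle w,Hw\rangle+\langle\chi,w\rangle^2/g^2$. By (13), replacing $H$ by $Q^*Q$ and $\chi$ by $n$ changes $F$ by a small amount. The substitution

$$w\to w+\big[c_2(y)-\langle n,w\rangle/\|n\|^2\big]\,n$$

has determinant one and changes $Qw$ negligibly. It turns the form into $\|Qw\|^2+c_2(y)^2$.

Now regard $x$ as a time. By Girsanov's formula, the weight $e^{-\|Qw\|^2/2}$ is the law of the solution of $Qw=$ white noise, multiplied by the Itô-Stratonovich factor

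$$\exp\Big(\tfrac12\int_0^LS_{pp}\,dx\Big)=\sqrt{W(L)/W(0)} .$$

Under this law, (12) shows that $(c_1,c_2)$ has independent Gaussian increments. Their covariances on the two sides of the core are $\Gamma_-=\int_0^y\gamma\otimes\gamma\,dx$ and $\Gamma_+=\int_y^L\gamma\otimes\gamma\,dx$. The clamping at $L$ contributes the factor $\delta(c_1(L))\delta(c_2(L))/W(L)$. Integrating over the two values $c_i(y)$, we find

$$e^{2F}\propto W(0)W(L)\det\Gamma_-\det\Gamma_+\,\det\!\big[\Gamma_-^{-1}+\Gamma_+^{-1}+\operatorname{diag}(0,1)\big].\tag{17}$$

Here and below, proportionality constants do not depend on $y$ and relative errors are small.

The factors in (17) are evaluated near the walls. Mapping $\Gamma_+$ with the fundamental matrix at $L$ gives the covariance of $(w,w')(L)$ for the noise-driven solution started from zero at $y$. Up to negligible terms, this is the stationary covariance of the damped oscillator at the origin. It does not depend on $y$, and it has a tame inverse. Hence $\det\Gamma_+\propto W(L)^{-2}$, and $\Gamma_+^{-1}$ is negligible by (6).

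Since $(\Gamma_-)_{11}$ is tame, the matrix $\Gamma_-^{-1}+\operatorname{diag}(0,1)$ has a tame inverse, and we may drop $\Gamma_+^{-1}$ in (17). The last determinant, multiplied by $\det\Gamma_-$, then equals

$$1+(\Gamma_-)_{22}=1+\int_0^y\frac{\psi_1^2}{W^2}\,dx .$$

This integral is dominated by $x<L/10$. There, up to negligible errors, $\psi_1=u_p'$ and $W$ is $e^{-\kappa y}$ times a function of $x$ alone. The integral is thus proportional to $e^{2\kappa y}$, and

$$2F=\text{const}+2\kappa y-\int_0^LS_{pp}(U,U')\,dx+\text{small}.$$

When $y$ increases by $\Lambda$, one cell of the pattern replaces a length $\Lambda$ of the homogeneous state. The last integral then increases by $(\kappa+2\alpha)\Lambda$, up to a negligible error. Its derivative is $O(\nu)$ by (6). We conclude that, uniformly in $y$,

$$F(y)=\text{const}-\sigma y+O(\nu).\tag{18}$$

We now turn to the dynamics. We use a coordinate along the family of fronts and correct it so that the transverse fluctuations drop out of its drift. This idea goes back to Katzenberger [19] and Funaki [20]. Here we must also track the dependence on $\nu$, because the gap closes as $\nu\to0$.

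Write $u=u_Y+w$ with $w\perp\chi(Y)$, and stop the process if $\|w\|_{H^1}$ reaches $r=T^{2/5}$. The constraint gives $\nabla Y=\chi/(g-\langle w,\partial_y\chi\rangle)$, whose divergence at $w=0$ is $-g'/2g^2$. We expand $\nabla E$ to second order in $w$ and use $H\chi\lesssim T\le r^2$. Itô's formula gives

$$dY=-\Big[\frac{\mathcal E'}g+\frac{\langle w,Kw\rangle}{2g}+\frac{Tg'}{2g^2}+e_0\Big]dt+\sqrt{2T}\,\langle\nabla Y,d\mathcal W\rangle,\qquad e_0\lesssim r^3,\tag{19}$$

where $\mathcal W$ is the cylindrical Wiener process associated with $\zeta$.

To remove the quadratic term, let $K_\perp$ be the compression of $K$ to $\chi^\perp$, and define

$$B=\int_0^\infty e^{-sH_\perp}K_\perp e^{-sH_\perp}ds,\qquad X=Y-\frac{\langle w,Bw\rangle}{2g},$$

with $B\chi=0$. Then $H_\perp B+BH_\perp=K_\perp$ and $2\operatorname{Tr}B=\operatorname{Tr}(H_\perp^{-1}K)$. The trace norm of $B$ is tame. So are the operator norms of its $y$ derivatives, because $H$ depends on $y$ only through a bounded potential. We take $X$ as the position of the core. It differs from $Y$ by $\lesssim r^2$.

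The Itô drift of $\langle w,Bw\rangle$ is

$$-2\langle Bw,Hw\rangle+2T\operatorname{Tr}B=-\langle w,Kw\rangle+T\operatorname{Tr}(H_\perp^{-1}K),$$

up to terms $\lesssim r^3$, and its noise coefficient is $\lesssim r\sqrt T$. To justify the formula with the unbounded operator $H$, first replace $K$ by its truncation to finitely many modes of $\partial_x^4$, and then remove the truncation. All the bounds are uniform in it.

Since $r^3/T=T^{1/5}$ is small, (16) and (19) yield

$$dX=-\frac Tg\Big[\Phi'+\frac{g'}g+e_1\Big]dt+\sqrt{\frac{2T}g}\,(1+e_2)\,d\beta,\qquad\Phi=\frac{\mathcal E}T+F .\tag{20}$$

Here $\beta$ is a Brownian motion and the adapted processes $e_1,e_2$ are uniformly small. The coefficients may be evaluated at $X$, because $\Phi''$ is tame by (15).

It remains to show that $w$ stays below $r$, and that the errors in (20) do not accumulate over long times. Divide time into blocks of tame length $t_0$. Suppose that a block starts with $Y=y$ and $\|w\|_{H^1}\le r_0=T^{9/20}$. During the block, $z=u-u_y$ satisfies

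$$z(t)=e^{-tH}w+\sqrt{2T}\int_0^te^{-(t-s)H}d\mathcal W-\int_0^te^{-(t-s)H}\big[\lambda n+O(z^2)\big]ds .$$

The norm of $H^1_0$ is equivalent to $\|(H+1)^{1/4}\cdot\|$, so the semigroup is tame on this space for $t\le t_0$. Because $H_\perp^{-1}$ is tame and $H\chi$ is small, we can choose $t_0$ so that $e^{-t_0H}$ contracts $w$ by any prescribed power of $\nu$.

The stochastic integral is a continuous Gaussian process in $H^1$, since the eigenvalues of $H$ grow like $j^4$. Its mean supremum on the block is $\lesssim\sqrt T$ [21]. By Gaussian concentration, it exceeds $T^{19/40}$ with probability at most $\exp(-T^{-1/30})$. Outside this event a continuity argument gives $\|z\|_{H^1}\lesssim r_0$, since the last integral is $\lesssim T+r_0^2$. Also $\|w(t)\|_{H^1}\lesssim\|z(t)\|_{H^1}$. Hence $w$ stays below $r$ during the block and ends it below $r_0$.

Let $J\subset[L/4,3L/4]$ be an interval. Let $\tau$ be the first time at which $X$ leaves $J$ or $\|w\|_{H^1}$ reaches $r$. Since $\Phi'$ is tame, the drift of a function $f(X)$ is

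$$(1+e_2)^2\,\frac Tg\big[f''-(\Phi'+g'/g+e_3)f'\big],\qquad|e_3|\le\epsilon,$$

with $\epsilon$ small. Solve

$$\frac Tg\big[f''-(\Phi'+g'/g)f'\pm\epsilon|f'|\big]=-1$$

with $f=0$ at the ends of $J$. Solve also the homogeneous equations with end values $0$ and $1$. By optional stopping, these functions bound the mean exit time and the exit probabilities from both sides, apart from a small relative error and the event that $w$ reaches $r$.

The four functions are themselves exit times or exit probabilities of diffusions whose potentials differ from $\Phi$ by at most $\epsilon L$. For a potential $\Phi$, these quantities are ratios of integrals of positive products of $ge^{\Phi}$ and $e^{-\Phi}/T$. A uniform change of size $o(1)$ in $\Phi$ and $\ln g$ therefore changes them by a factor $1+o(1)$, however high the barriers are. This allows us to remove $\epsilon$, to replace $g$ by $g_0$, and to use (18).

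Finally, the upper bound on the exit time holds without exception and gives $\langle\tau\rangle\le T^{-1}\exp(\nu^{-C})$. The probability that $w$ reaches $r$ first is at most

$$(1+\langle\tau\rangle/t_0)\exp(-T^{-1/30})\le\exp(-T^{-1/40}).$$

If the starting point is at least a unit distance from the ends of $J$, each comparison function there is at least $\exp(-\nu^{-C})$ times its maximum. For large $N_0$ the exceptional event is therefore harmless. We have proved the following statement.

*For every $N$ there is an $N_0$ such that the following holds as $\nu\to0$, uniformly under (15). Let $J\subset[L/4,3L/4]$ be an interval, and let $y_0\in J$ be at distance at least one from its ends. Start Eq. (1) within $\sqrt\eta$ of $u_{y_0}$ in $H^1$. With probability $1-o(1)$, the solution stays within $\eta^{2/5}$ of a front until its core leaves $J$. The mean of $\tau$ and the probability of leaving through each end equal, up to factors $1+o(1)$, those of the diffusion*

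$$g_0\dot X=-\mathcal E'(X)+\frac\eta4\,(2\alpha-\kappa)+\sqrt{\eta g_0}\;\xi(t),\qquad X(0)=y_0,\tag{21}$$

*where $\xi$ is a unit white noise.*

The first and last terms of (21) have the structure proposed in [9], now with the exact potential. The middle term is the entropic force. By (18), fluctuations lower the free energy per unit length of the pattern, relative to that of the homogeneous state, by $T\sigma$. This is the analogue of the difference of inverse correlation lengths in [15], with a Floquet exponent in place of one of them. The phase mode adds no bulk term.

We can now obtain the mean velocity. Fix any $N_1>N_0$ and assume

$$\nu^{N_1}\le\eta\le\nu^{N_0},\qquad|\mu-\mu_M|\le\eta .$$

Then $\delta\le2\eta$, so the bounds after (14) imply (15) with a fixed $N$. Thus $N_0$ is an absolute constant here, and no hypothesis on $\mathcal E$ is left.

By (4), $\mathcal E=\text{const}+\frac12(\mu-\mu_M)\|\hat U_y\|^2$, up to negligible terms and terms $\lesssim\eta^2$. The counting of cells that gave (18) now gives

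$$\tfrac12\|\hat U_y\|^2=\text{const}+\bar\rho\,y+O(\nu),$$

where $\bar\rho\simeq\rho_0$ is the mean of $u_p^2/2$. Hence $\mathcal E/T$ is linear up to $O(\nu)$, and (21) may be replaced by a Brownian motion with drift

$$v=\frac{T\sigma-\bar\rho\,(\mu-\mu_M)}{g_0}.$$

Start the front at $L/2$ and take $J=[L/4,3L/4]$. If $|v|g_0L/T\to\infty$, the core leaves in the direction of $v$ with probability $1-o(1)$, after a mean time $(L/4|v|)[1+o(1)]$. Inserting (11), $g_0=\alpha_0\rho_0/2$ and $\alpha_0^2/\rho_0=3\nu/16$, the mean velocity defined by this passage time is

$$\boxed{\ \langle v\rangle=\frac{5217}{25600}\,\nu\eta\,[1+o(1)]-\frac{16}{3\nu}\sqrt{\frac{10}3}\,(\mu-\mu_M)\,[1+o(1)]\ }\tag{22}$$

Positive velocity means that the pattern grows. Since $\sigma L$ is of order $1/\nu$, the condition on $v$ fails only in a window of width $O(\nu^3\eta)$ about the reversal point

$$\mu_*=\mu_M+T\sigma/\bar\rho\simeq\mu_M+0.0209\,\nu^2\eta .$$

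When $\mu-\mu_M$ is negligible, as it is throughout the exponentially narrow pinning range [7], only the first term of (22) survives. With the wave number restored, it reads $\langle v\rangle\simeq0.204\,\nu\eta/q^4$. For these noise levels the velocity is linear in the noise intensity and constant across the pinning range. The pattern invades even where its energy is the higher one. The formula of [9] gives zero at the Maxwell point and opposite directions on its two sides.

For noise comparable to the barriers or below them, (21) remains valid within (15), but a closed formula requires the form of $\mathcal E$, which we have not derived. The formal asymptotics of [5–7] correspond to $\mathcal E'\simeq\rho_0[\mu-\mu_M+\mu_w\sin(2ky+\varphi)]$, where $\mu_w$ is the half width of the pinning range and $\mu_M$ is its center. With this input, Stratonovich's solution for a tilted sinusoidal potential [22] gives

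$$\langle v\rangle\simeq\frac\eta{g_0}\,\frac{\sinh\pi b}{\pi\,|I_{ib}(\rho_0\mu_w/\eta)|^2},\qquad b=\frac\sigma2-\frac{\rho_0(\mu-\mu_M)}\eta,\tag{23}$$

where $I_{ib}$ is a modified Bessel function. This expression joins (22) to a Kramers law in which the ratio of forward to backward rates has the extra factor $e^{\pi\sigma}$. Unlike (21) and (22), it rests on the formal expression for the potential.

Our proof concerns one front in one dimension, near onset, and we have not computed the exponent $N_0$. The entropic force, however, involves only bulk properties of the two states. We therefore expect it to have the same form far from onset and in other variational models: $T/2$ times the difference between the sums of the positive spatial growth rates of the two states. A wide localized pattern is bounded by two fronts, so we also expect that near onset noise above the pinning barriers makes it grow everywhere in the pinning range. These extensions are not proved here.

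[1] W. Horsthemke and R. Lefever, *Noise-Induced Transitions* (Springer, 1984).

[2] J. García-Ojalvo and J. M. Sancho, *Noise in Spatially Extended Systems* (Springer, 1999).

[3] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[4] Y. Pomeau, Physica D **23**, 3 (1986).

[5] D. Bensimon, B. I. Shraiman and V. Croquette, Phys. Rev. A **38**, 5461 (1988).

[6] G. Kozyreff and S. J. Chapman, Phys. Rev. Lett. **97**, 044502 (2006).

[7] A. D. Dean, P. C. Matthews, S. M. Cox and J. R. King, Nonlinearity **24**, 3323 (2011).

[8] I. S. Aranson, B. A. Malomed, L. M. Pismen and L. S. Tsimring, Phys. Rev. E **62**, R5 (2000).

[9] M. G. Clerc, C. Falcón and E. Tirapegui, Phys. Rev. Lett. **94**, 148302 (2005); arXiv:nlin/0411034.

[10] M. G. Clerc, C. Falcón and E. Tirapegui, Phys. Rev. E **74**, 011303 (2006).

[11] D. Boyer and J. Viñals, Phys. Rev. E **65**, 046119 (2002).

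[12] Z.-F. Huang, Phys. Rev. E **87**, 012401 (2013).

[13] A. J. Alvarez-Socorro, M. G. Clerc, M. A. Ferré and E. Knobloch, Phys. Rev. E **99**, 062226 (2019).

[14] S. Brassesco and P. Buttà, J. Stat. Phys. **93**, 1111 (1998).

[15] G. Costantini and F. Marchesoni, Phys. Rev. Lett. **87**, 114102 (2001).

[16] Y. Kado and S.-i. Sasa, arXiv:2304.03554; arXiv:2608.20878.

[17] E. B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976).

[18] J. A. Sanders, F. Verhulst and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, 2007).

[19] G. S. Katzenberger, Ann. Probab. **19**, 1587 (1991).

[20] T. Funaki, Probab. Theory Relat. Fields **102**, 221 (1995).

[21] G. Da Prato and J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed. (Cambridge University Press, 2014).

[22] R. L. Stratonovich, *Topics in the Theory of Random Noise*, Vol. II (Gordon and Breach, 1967).
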